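\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\cp}{\mathbb CP^\infty}
\newcommand{\ot}{\otimes}
\newcommand{\bD}{\bar\Delta}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[The connective Morava $K$-theory ring of $K(A,2)$]{The connective Morava $K$-theory rings of the second Eilenberg-MacLane spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime and every height $n$, we determine the ring $k(n)^*K(A,2)$ for all finitely generated abelian groups $A$, and the ring $k(n)^*K(\Z,3)$. Davis, Ravenel and Wilson found the module structure for $A=\Z/p$ and left the multiplicative extensions open. The extension they could not exclude is absent for suitable generators. Others are present at every height, and the ring is never isomorphic to the Adams $E_\infty$-term.
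\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The periodic Morava $K$-theory of Eilenberg-MacLane spaces has been known since \cite{RW2}. The connective theory $k(n)$ also sees a large amount of $v_n$-torsion. Davis, Ravenel and Wilson \cite{DRW} computed $k(n)^*K(\Z/p,2)$ as a module over $k(n)^*$. In the remark on multiplicative structure after their main theorem, they point out that their method gives the product only on the Adams $E_\infty$-term. In particular they cannot decide whether $v_nz_s^{p^n}=0$ for their generators $z_s$, $s>n$.

We settle the multiplicative structure, and we replace $\Z/p$ by any finitely generated group. Throughout, $p$ is odd and $n\ge1$.

\begin{thm}\label{A}
For $X=K(\Z/p^j,2)$, $j\ge1$, and for $X=K(\Z,3)$, the ring $k(n)^*X$ is given by the generators and relations of Theorem \ref{main}, and its module structure by Theorem \ref{ss}. For a finitely generated abelian group $A$, the ring $k(n)^*K(A,2)$ is given by the union of the generators and relations for the cyclic summands of $A$.
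\end{thm}

For the space studied in \cite{DRW}, this has the following consequences.

\begin{thm}\label{B}
Let $X=K(\Z/p,2)$.
\begin{enumerate}
\item[(i)] The generators $z_s\in k(n)^{2p^s+2}X$ can be chosen so that $v_nz_s^{p^{n-s}}=0$ for $s\le n$ and $v_nz_s^{p^n}=0$ for $s>n$.
\item[(ii)] For each $s>n$, some nonzero $v_n^az_s$ with $a>0$ is the product of two odd classes of Adams filtration zero.
\item[(iii)] The $k(n)^*$-algebra $k(n)^*X$ is not isomorphic to the Adams $E_\infty$-term.
\end{enumerate}
\end{thm}

The answer becomes short when all the theories $k(n)/v_n^r$ are considered together with their Bocksteins. To prove a relation, we show that its error term is primitive and that there is no primitive in a degree where its leading term could lie. The relations for $K(\Z,3)$, which start the induction, come from Cartier theory.

Several ideas are borrowed. The use of primitives in a Bockstein spectral sequence is due to Browder \cite{B}, and to Kane \cite{K} for $k(n)$. The case $j=1$ of Theorem \ref{ss} is the main result of \cite{DRW}. We follow that paper in bounding differentials by means of $\cp$ and in forcing them by means of \cite{RW2}. The fibration in Section \ref{KZ3} was used for Brown-Peterson cohomology by Ravenel, Wilson and Yagita \cite{RWY}, and for explicit calculations by Su \cite{Su}. Our treatment of $K(\Z,3)$ is close in spirit to theirs, and (\ref{RW}) is a form of the main relation of \cite{RW1}. The operation $C$ of Lemma \ref{ops} is the classical inverse Cartier operator.

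Section \ref{results} states the results, and Section \ref{notation} sets up the spectral sequence. Section \ref{example} is an example and Section \ref{numbers} collects inequalities. We treat $K(\Z,3)$ in Section \ref{KZ3} and find the differentials for $K(\Z/p^j,2)$ in Section \ref{diffs}. After the preliminaries of Section \ref{prelim}, the relations are proved in Section \ref{ext}. The last section shows that they determine the ring.

\section{Statement of results}\label{results}

\subsection{Basic notation}
Put $k=k(n)$, $v=v_n$, $q=p^n-1$ and $R=k^*=\Fp[v]$, so that $|v|=-2q$. Let $\lambda_m=(p^{nm}-1)/q$. The formal group law $F$ of $k$ is the reduction of the one with logarithm $\sum p^{-m}v^{\lambda_m}x^{p^{nm}}$, and $[p](x)=vx^{p^n}$. Write $+_i$ for the law obtained from $F$ by replacing $v$ with $v^{p^i}$. Its invariant differential is $\eps_i(x)\,dx$, where
\[
\eps_i(x)=1\quad(n\ge2),\qquad \eps_i(x)=\sum_{m\ge0}v^{p^i\lambda_m}x^{p^m-1}\quad(n=1).
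\]
As in \cite{DRW}, $P(x)$, $E(x)$ and $T_m(x)=P(x)/(x^m)$ are polynomial, exterior and truncated algebras over $\Fp$. Let $X_j=K(\Z/p^j,2)$, with fundamental class $\iota$, and let $X_\infty=K=K(\Z,3)$.

\subsection{Bockstein algebras}
For a space $Y$ put $A_r=A_r(Y)=(k/v^r)^*Y$ and $A_\infty=k^*Y$. Thus $A_1=H^*Y$ is mod $p$ cohomology. These are graded commutative $R$-algebras with $v^rA_r=0$. They are related by multiplicative reductions $y\mapsto\bar y$, by $R$-linear maps $\tau:A_r\to A_{r+1}$ induced by $v$ and commuting with reduction, and by $R$-linear Bocksteins $\delta_r:A_r\to A_\infty$ of degree $2qr+1$. The reduction $\beta_r:A_r\to A_r$ of $\delta_r$ is a derivation. For $x\in A_r$, $y\in A_{r+a}$ and $w\in A_\infty$,
\begin{equation}\label{rules}
\begin{gathered}
\tau^a(x\bar y)=\tau^a(x)y,\qquad \tau^a\bar y=v^ay,\qquad \overline{\tau^ax}=v^ax,\qquad \delta_r1=0,\\
\delta_{r+a}\tau^ax=\delta_rx,\qquad \delta_r\bar y=v^a\delta_{r+a}y,\qquad \delta_r(x\bar w)=\delta_r(x)w.
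\end{gathered}
\end{equation}
We call any system with these properties a \emph{Bockstein algebra}. From now on reductions are left implicit, and for a class introduced in $A_r$ we write $\delta$ and $\beta$ for $\delta_r$ and $\beta_r$.

\subsection{The lengths of the differentials}
Fix $1\le j\le\infty$. For $l=n(m-1)+c$ with $m\ge1$ and $0\le c<n$, put
\[
l^+=n(m+1)-c,\qquad g_l=(p^n-p^c)\lambda_m.
\]
The map $l\mapsto l^+$ is a bijection from $[0,n(j-1))$ to $(n,nj]$. Define
\[
r_0=\dots=r_n=1,\qquad r_{l^+}=r_l+g_l\quad\text{for }0\le l<n(j-1).
\]
If $j$ is finite, put $\lambda=\lambda_j$. For $i\ge0$ and $l=n(j-1)+i$, continue with
\begin{equation}\label{rho}
\rho_i=\lambda p^i-r_l+1,\qquad \sigma_i=r_{nj+i+1}=\lambda p^{i+1}-\rho_i.
\end{equation}
For $j=1$ these are the numbers $\rho_n(i)$ and $\rho_n(i+1/2)$ of \cite{DRW}.

\subsection{The ring}
For $1\le s\le nj$ write $s=nm-c(s)$ with $0\le c(s)<n$. For $s>nj$ put $c(s)=0$. In variables $z_s$ of degree $2p^s+2$, $s\ge1$, define
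\[
\xi_s=\begin{cases}z_s&c(s)=0,\\ z_s^{p^c}+v^{(p^c-1)\lambda_m}z_{s+2c}&c=c(s)>0,\end{cases}
\qquad
\theta_t=v^{p^t-1}z_{t+n}+\begin{cases}z_{n-t}^{p^t}&0<t<n,\\0&t=0,n,\\-z_{t-n}^{p^n}&t>n.\end{cases}
\]

\begin{thm}\label{main}
The Bockstein algebra of $X_j$ contains classes
\[
z_s\in A_\infty\ (s\ge1),\qquad u_t\in A_1\ (t\ge0),\qquad h_s\in A_{r_s}\ (s\ge1),
\]
with $h_s=u_{n-s}$ for $s\le n$, and, if $j$ is finite, classes $y_i\in A_{\rho_i}$ lifting $\iota^{p^i}$, with the following properties. Put
\[
\omega_0=u_n,\qquad \omega_s=\tau^{r_s-1}u_{n+s}+h_s(\delta h_s)^{p^{n-c(s)}-1}\in A_{r_s}.
\]
Then
\begin{align}
\delta u_t&=\theta_t,\quad \delta h_s=\xi_s&&\text{in }A_\infty,\tag{R1}\\
h_{l^+}&=\omega_l&&\text{in }A_{r_l},\quad 0\le l<n(j-1),\tag{R2}\\
\eps_i(y_i)\,\delta y_i&=\omega_l&&\text{in }A_{r_l},\quad l=n(j-1)+i,\tag{R3}\\
h_{nj+i+1}&=\eps_i(y_i)^p\,y_i^{p-1}\,\delta y_i&&\text{in }A_{\rho_i},\tag{R4}\\
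y_{i+1}&=y_i^p&&\text{in }A_{\rho_i}.\tag{R5}
\end{align}
The Bockstein algebra with these generators and relations maps isomorphically to $A_r(X_j)$ for finite $r$, and after $v$-adic completion to $k^*X_j$ for $r=\infty$.

For $j=\infty$ only \textup{(R1)} and \textup{(R2)} occur, and $k^*K(\Z,3)$ is the cohomology ring of the $v$-adically completed Koszul complex $R[z_s]\ot E(u_t)$ with $du_t=v\theta_t$.
\end{thm}

Note that $\eps_i(y_i)=1$ unless $n=1$ and $j>1$.

\subsection{The module}
Let $(E_t,d_t)$ be the Bockstein spectral sequence, with $E_1=H^*X_j$. A differential $d_tx=x'$ is the Adams differential $d^tx=v^tx'$ of \cite{DRW}.

\begin{thm}\label{ss}
We have $E_1=P(y_0)\ot P(z_s:s\ge1)\ot E(u_t:t\ge0)$, and for $t\ge2$,
\[
E_t=P(y_a)\ot O_t\ot\bigotimes_{r_s<t}T_{p^{c(s)}}(z_s)\ot\bigotimes_{r_s\ge t}T_{p^n}(z_s).
\]
Here $a$ is least with $\rho_a\ge t$, and the factor $P(y_a)$ is omitted for $j=\infty$. The algebra $O_t$ is exterior on the $n+1$ classes
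\[
\begin{array}{lll}
\omega_l&\text{with }r_l<t\le r_{l^+},& l<n(j-1),\\
\omega_l&\text{with }r_l<t\le\rho_i,& l=n(j-1)+i,\\
y_i^{p-1}\omega_l&\text{with }\rho_i<t\le\sigma_i,& l=n(j-1)+i.
\end{array}
\]
All these generators are primitive. The nonzero differentials on them are given by $d_1u_t=\theta_t\bmod v$ and, with $l$ in the same three ranges,
\[
d_{r_{l^+}}\omega_l=z_{l^+}^{p^{c(l^+)}},\qquad d_{\rho_i}y_i=\omega_l,\qquad d_{\sigma_i}(y_i^{p-1}\omega_l)=z_{nj+i+1}.
\]
With $L=\bigotimes_{s\le nj}T_{p^{c(s)}}(z_s)$, the module $k^*X_j$ is the $v$-adic completion of
\[
(R\ot L)\oplus\bigoplus_{t\ge1}T_t(v)\ot\im d_t.
\]
\end{thm}

\begin{remark}
{\bf Homology.} The spectral sequence for $k_*X_j$ is the dual one. So $k_*X_j$ is the sum of $k_*\ot L^*$ and the modules $T_t(v)\ot(E_t/\ker d_t)^*$.
\end{remark}

\begin{remark}
{\bf What is not proved.} One would like the ring $k(n)^*K(A,m)$ for all $m$ and all primes. Apart from $K(\Z,3)$, we prove nothing for $m\ge3$. We also do not treat $p=2$, where $k(n)$ is not commutative.
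\end{remark}

\section{Our spectral sequence notation}\label{notation}

We take $k/v^r=k\wedge_{MU}MU/v^r$, with $MU$ localized at $p$. By \cite[Theorem 2.6 and Proposition 3.14]{St}, these are commutative ring spectra, the reductions are ring maps, and $\beta_r$ is a derivation. The first identity in (\ref{rules}) compares two maps from $MU/v^r\wedge_{MU}MU/v^{r+a}$ to a suspension of $k/v^{r+a}$. They agree on the bottom cell, and the other cells have dimension $1$ or $2$ modulo $2q$, so they are homotopic. The other identities come from the defining cofibrations. Applying $\beta_r$ to the first identity gives, for $x\in A_t$, $y\in A_r$ and $t\le r$,
\begin{equation}\label{leib}
\delta_t(xy)=\delta_t(x)\,y\pm\tau^{r-t}(x\,\beta_ry)\quad\text{in }A_r.
\end{equation}

Let $A[r]=\im\delta_r$ be the part of $A_\infty$ killed by $v^r$. We call reductions of elements of $A_\infty$ \emph{integral}. The page $E_t$ is the image of $A_t\to A_1$ modulo that of $A[t-1]$, and $d_t$ is induced by $\beta_t$. The pages satisfy the K\"unneth formula, so for our spaces they are Hopf algebras. For an $H$-space $Y$ we write $\Delta:A_r(Y)\to A_r(Y\times Y)$ for the map induced by the product, $x'$ and $x''$ for the pullbacks along the projections, and $\bD x=\Delta x-x'-x''$.

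\begin{lemma}\label{towers}
Let $Y$ have finite type. For each $t$ choose classes $e\in A_t$ representing a basis of $E_t/\ker d_t$, and choose classes $f\in A_\infty$ representing a basis of $E_\infty$. Then $A_\infty$ is the product of the modules $Rf$ and $(R/v^t)\delta e$. For finite $r$, $A_r$ is the sum of the modules $(R/v^r)f$ and, for each $e$, two copies of $R/v^{\min(r,t)}$. These are generated by $\delta e$ and by $e$ if $t\ge r$, or by $\delta e$ and $\tau^{r-t}e$ if $t<r$.
\end{lemma}

\begin{proof}
The stated modules map to the $A_r$, compatibly with the long exact sequences relating $A_{r-1}$, $A_r$ and $A_1$. The map is an isomorphism for $r=1$, hence for all finite $r$. These groups are finite in each degree, so $A_\infty=\lim A_r$.
\end{proof}

We call $e$ a \emph{source} and $\delta e$ a \emph{target}, both of \emph{height} $t$. We use three consequences.

\smallskip
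\noindent{\bf Lifting.} A class $x\in A_r$ lifts to $A_{r+a}$ if and only if $\delta_rx=v^aw$ for some $w$. The lift can be chosen with Bockstein $w$: take any class with this Bockstein and correct it by an integral class. If $\beta_rx=0$, then $\delta_rx$ is divisible by $v^r$ and killed by $v^r$. So $x$ lifts to $A_{2r}$, and also to $A_t$ for the least height $t>r$.

\smallskip
\noindent{\bf Leading terms.} The group $v^aA_\infty/v^{a+1}A_\infty$ embeds naturally in $E_{a+1}$. So if $w$ is divisible by exactly $v^a$ and $\bD w$ is divisible by $v^{a+1}$, then $E_{a+1}$ has a nonzero primitive of degree $|w|+2qa$.

\smallskip
\noindent{\bf Windows.} Suppose no height lies strictly between $t$ and $t+b$. Then
\[
\mathcal H=\im(A_{t+b}\to A_b)/A[t]
\]
is free over $R/v^b$, and $v^a\mathcal H/v^{a+1}\mathcal H\cong E_{t+1}$ naturally for $a<b$. So a nonzero primitive $w\in\mathcal H$ has as leading term a primitive of $E_{t+1}$ in degree $|w|+2qa$, for some $a<b$.

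\begin{lemma}\label{ops}
Fix a finite $r$ and work in $A_r$ modulo $\im\beta_r$.
\begin{enumerate}
\item[(i)] On even classes, $C(x)=x^{p-1}\beta x$ is additive and $C(xy)=x^pC(y)+y^pC(x)$. Hence $\eps_i(x)^pC(x)$ takes $+_i$ to $+$.
\item[(ii)] Let $Q>1$ be a power of $p$. For even $w=\delta_rh$, put $\Omega_r(w)=hw^{Q-1}$. This is well defined and additive. Moreover $\Omega_r(gw)=g^Q\Omega_r(w)$ for even $g\in A_\infty$, and $\Omega_{r+a}(w)=\tau^a\Omega_r(w)$.
\end{enumerate}
The additivity statements also hold in the differential algebras $E_t$.
\end{lemma}

\begin{proof}
The difference $C(x+y)-C(x)-C(y)$ is $\beta$ of the polynomial $((x+y)^p-x^p-y^p)/p$. The product formula is clear, and the last claim of (i) follows by the chain rule.

In (ii), changing $h$ by an integral class $g$ changes $\Omega_r$ by $\pm\beta(ghw^{Q-2})$. The failure of additivity is $h_1f_1+h_2f_2$, where $f_1,f_2$ are polynomials in $w_1,w_2$ with $w_1f_1+w_2f_2=0$ identically. So $f_1=-w_2f$ and $f_2=w_1f$, and the failure is $\beta(h_1h_2f)$. The rest follows from (\ref{rules}).
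\end{proof}

\section{Illustration for $n=2$}\label{example}

Take $p=3$, $n=2$ and $X=K(\Z/9,2)$. Then $|v|=-16$, $\lambda=10$ and
\[
E_2=P(y_0)\ot E(\omega_0,\omega_1,\omega_2)\ot T_3(z_1)\ot T_9(z_s:s\ge3),
\]
with odd generators in degrees $19$, $55$ and $163$. The first two differentials come from $K(\Z,3)$:
\[
d_7\omega_1=z_3^3,\qquad d_9\omega_0=z_4.
\]
They create $\omega_3=\omega_1z_3^6$ and $\omega_4=\omega_0z_4^8$. Then the two kinds of differential found in \cite{DRW} alternate:
\[
d_{10}y_0=\omega_2,\quad d_{20}(y_0^2\omega_2)=z_5,\quad d_{24}y_1=\omega_3,\quad d_{66}(y_1^2\omega_3)=z_6,\quad d_{82}y_2=\omega_4,\ \dots
\]
What survives is $T_3(z_1)\ot T_3(z_3)$. Two of the products hidden in $E_\infty$ are
\[
vz_1^3=-v^3z_3,\qquad \delta(y_0^2)\,\delta(y_0)=v^{10}z_5.
\]

\section{Numbers and definitions}\label{numbers}

For finite $j$, and with $l=n(j-1)+i$, define
\[
W_l=p^i+q\rho_i=p^{n+l}-q(r_l-1),\qquad H_i=p^{i+1}+q\rho_i=p^{n+l+1}-q\sigma_i.
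\]
Thus $|\omega_l|=2W_l+1$ and $|y_i^{p-1}\omega_l|=2H_i+1$. Also put $\pi_1=\rho_0$ and $\pi_{i+1}=\min(p\pi_i,\rho_i)$ for $i\ge1$.

\begin{lemma}\label{num}
\textup{(a)} If $n\le nm<s\le n(m+1)\le nj$, then $r_{s-1}<r_s$ and $2\lambda_m<r_s<\lambda_{m+1}$.

Now let $j$ be finite and $l=n(j-1)+i$.
\begin{enumerate}
\item[(b)] We have $r_{nj}\le\rho_0<\sigma_0<\rho_1<\sigma_1<\cdots$ and
\[
(p-1)\lambda p^{i-1}\le\rho_i\le\lambda p^i\le\sigma_i-\rho_i.
\]
\item[(c)] We have $2p^{n+l-1}<W_l\le p^{n+l}$ and $W_l<H_i<W_{l+1}$.
\item[(d)] We have $\pi_{i+1}\ge(p-1)\lambda p^{i-1}$ and $\sigma_i-\pi_{i+1}<(p-1)\lambda p^i\le p^{l+1}$. If $n=1$, then $\pi_{i+1}=\rho_i$.
\item[(e)] For $i\ge1$, $r_l\le\pi_i\le\rho_{i-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s=l^+$. By induction $1\le r_l\le\lambda_m$, so $(p^n-p^c)\lambda_m<r_s\le(p^n-p^c+1)\lambda_m$, where $c=c(s)$. The claims follow.

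(b) The recursion gives $r_{nm}+r_{n(m-1)}=\lambda_m+2-m$ for $1\le m\le j$, so $\rho_0=r_{nj}+j-1$. From $\rho_i\le\lambda p^i$ we get $\sigma_i-\rho_i\ge\lambda p^i$. Next, $\rho_{i+1}-\sigma_i=\rho_i-r_{l+1}+1$ is positive, because $r_{l+1}\le r_{l+n}\le\rho_i$ by induction. Finally $r_l-1\le\lambda p^{i-1}$. This follows from (a) if $i=0$ and from $r_l\le\rho_{i-1}$ otherwise.

(c) This follows from (b) and the two formulas for $W_l$.

(d) The inequalities follow from (b), from $2(p-1)>p$, and from $\lambda p^{i+1}-p^{l+1}=\lambda_{j-1}p^{i+1}\le\lambda p^i$. Let $n=1$ and put $r_{-1}=1$. The difference $b_s=r_{s+2}-r_s$ is $p^{s+1}-1$ for $s<j-1$ and $p^{s+1}-p^{s+1-j}-1$ afterwards. So $b_{s+1}\ge pb_s$, and by induction $r_{s+1}-1\ge p(r_s-1)$. This says that $\rho_{i+1}\le p\rho_i$, whence $\pi_{i+1}=\rho_i$.

(e) If $n=1$, use (d). If $l\le nj$, then $r_l\le\rho_0\le\pi_i$. In the remaining case, $r_l=\sigma_{i-n-1}<\lambda p^{i-2}\le\pi_i$.
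\end{proof}

\section{The space $K(\Z,3)$}\label{KZ3}

Let $\phi$ be the $R$-algebra endomorphism of $R[z_s]$ with $\phi z_t=v^{p^t}z_{t+n}-v\theta_t$. Thus $\phi z_t$ is $-vz_{n-t}^{p^t}$, $0$ or $vz_{t-n}^{p^n}$, according as $t<n$, $t=n$ or $t>n$. After adjoining $p$-power roots of $v$, we can form the monomials $x_{t,m}=(\phi^mz_t)^{1/p^m}$.

Recall that Witt covectors $(\dots,x_2,x_1,x_0)$ are added by the limit of the Witt addition polynomials \cite[Chapter II]{F}. The last component of a sum is $x_0'+x_0''+\Sigma(x',x'')$. The series $\Sigma$ involves only the $x_m',x_m''$ with $m\ge1$, and each of its monomials has both a primed and a doubly primed factor. It has weight $1$ when $x_m$ has weight $p^{-m}$.

\begin{prop}\label{cartier}
Put $u_t=P^{p^{t-1}}\cdots P^1\iota_3$, where $\iota_3$ is either generator of $H^3(K;\Z)$. There are $z_s\in k^*K$ such that
\begin{enumerate}
\item[(i)] $H^*K=P(z_s)\ot E(u_t)$ and $\delta_1u_t=\theta_t$;
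\item[(ii)] multiplication by $p$ on $K$ sends $z_t$ to $v^{p^t}z_{t+n}$;
\item[(iii)] $\bD z_t=\Sigma(x'_{t,*},x''_{t,*})$.
\end{enumerate}
\end{prop}

We use Cartier theory in the following form \cite[Chapter IV]{Z}. Over a $\Z_{(p)}$-algebra, passing to $p$-typical curves is an exact equivalence from commutative formal groups with free tangent module, of any rank, to $V$-complete Cartier modules $M$ with $V$ injective and $M/VM$ free. If curves $\gamma_t$ lift a basis of the tangent module $M/VM$, then every point is uniquely $\sum\gamma_t(x_t)$. The values $F\gamma_t$ on such a $V$-basis may be prescribed freely. Our convention is $(V^m[a]\gamma)(x)=\gamma(ax^{p^m})$. Over $R$ we have $VF=p$. All choices below are homogeneous.

\begin{proof}
\emph{Step 1: a fibration.} Consider the $p$-local fibration of infinite loop spaces
\[
K\longrightarrow Y_1=\underline{BP\langle1\rangle}_{2p+2}\xrightarrow{\ f\ }Y_0=\underline{BP\langle1\rangle}_4,
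\]
where $f$ is multiplication by $v_1$. Both $H^*Y_a$ are polynomial on even generators \cite{W}. So $k^*Y_a$ is the ring of a formal group $G_a$ over $R$, with Cartier module $M_a$.

Let $N$ and $N'$ be the Hopf kernel and cokernel of $f^*$ in mod $p$ cohomology. The Eilenberg-Moore spectral sequence has $E_2=N'\ot E(\sigma QN)$. It collapses, being generated in filtrations $0$ and $-1$. Comparison with $H^*K=P(Q_s\iota_3:s\ge1)\ot E(u_t)$ shows that $N'=P(Q_s\iota_3)$, and that $N$ has one generator in each degree $2p^t+2$. The classes $\nu_t=P^{p^{t-1}}\cdots P^1\iota_4$ lie in $N$. They are indecomposable in $H^*Y_0$, since they are nonzero on $S^2\wedge\cp$. So they generate $N$. As $N'$ is polynomial, we get an exact sequence
\begin{equation}\label{four}
0\to\langle\nu_t\rangle\to QH^*Y_0\to QH^*Y_1\to\langle Q_s\iota_3\rangle\to0.
\end{equation}

\emph{Step 2: curves.} A point of a formal group with values in $R[[x_1,x_2]]$ is uniquely a sum $\sum\gamma_{a,b}(x_1^ax_2^b)$ of $p$-typical curves, over the pairs $(a,b)$ not both divisible by $p$. This follows by successive approximation.

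Let $\mathsf x$ be the orientation of $BP\langle1\rangle$, and write its $p$-series as $p\mathsf x+v_1\psi(\mathsf x)$. The series $\psi$ starts with a unit times $\mathsf x^p$. The classes $\mathsf x_1\mathsf x_2$ and $\psi(\mathsf x_1)\mathsf x_2$ on $\cp\times\cp$ give points $\Gamma$ of $G_0$ and $\Psi$ of $G_1$, with components $\gamma_{a,b}$ and $\psi_{a,b}$. They satisfy
\begin{equation}\label{RW}
\Gamma(vx_1^{p^n},x_2)-p\,\Gamma(x_1,x_2)=f\Psi(x_1,x_2).
\end{equation}
Put $\gamma_t=\gamma_{1,p^t}=\gamma_{p^t,1}$. Put $\kappa_s=[v^{p^{s-n}}]\gamma_{s-n}$ for $s\ge n$, and $\kappa_s=V^{n-s}[v]\gamma_{n-s}$ for $s<n$. The components $(1,p^t)$ and $(p^s,1)$ of (\ref{RW}) are
\[
V^n[v]\gamma_{t+n}-p\gamma_t=f\psi_{1,p^t},\qquad \kappa_s-p\gamma_s=f\psi_{p^s,1}.
\]
Since $\Psi$ vanishes modulo $x_1^2$, we have $\psi_{1,p^t}=Vm_t$ for some $m_t\in M_1$. Cancelling $V$ gives $F\gamma_t=V^{n-1}[v]\gamma_{t+n}-fm_t$.

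We need two facts about tangent vectors modulo $v$. First, $\nu_t$ takes the value $1$ on that of $\gamma_t$, because $\nu_t$ pulls back to $x_1x_2^{p^t}$ modulo $x_1^2$.

Second, a class $\tilde z\in H^*Y_1$ restricting to $Q_s\iota_3$ is nonzero on that of $\psi_{p^s,1}$. Indeed, on $(B\Z/p)^2$ the class $\psi(\mathsf x_1)\mathsf x_2-\mathsf x_1\psi(\mathsf x_2)$ is killed by $v_1$ and is nonzero in mod $p$ cohomology. So it comes from a nonzero element of $H^3((B\Z/p)^2;\Z)=\Z/p$. It therefore pulls $\tilde z$ back to a unit times $x_1x_2^{p^s}-x_1^{p^s}x_2$. Now reduce modulo $x_1^2$.

\emph{Step 3: a smaller presentation of the kernel.} Form $M'$ from $M_1$ by adding $V$-basis elements $\gamma_t$ with $F\gamma_t=V^{n-1}[v]\gamma_{t+n}-m_t$, and let $G'$ be its formal group. The map $f$ extends to $G'\to G_0$. There is also a quotient map $\partial:G'\to U=G'/G_1$. The group $U$ has $V$-basis $\gamma_t$ with $F\gamma_t=V^{n-1}[v]\gamma_{t+n}$, so it is additive modulo $v$.

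By (\ref{four}), Step 2 and Nakayama's lemma, $G'\to G_0$ is onto on tangent modules, and its kernel $Z$ has the $V$-basis
\[
\zeta_s=V^n[v]\gamma_{s+n}-\kappa_s-\psi_{1,p^s}+\psi_{p^s,1},\qquad s\ge1.
\]
Thus $\partial\zeta_s=V^n[v]\gamma_{s+n}-\kappa_s$. Since $-\gamma(x)=\gamma(-x)$, this gives
\begin{equation}\label{partial}
\partial\sum_s\zeta_s(z_s)=\sum_{t\ge1}\gamma_t(\phi z_t)-\sum_{t\ge0}\gamma_t(v^{p^t}z_{t+n}).
\end{equation}

Choose a pointed section $S:G_0\to G'$ of formal schemes. Let $z_s\in k^*Y_1$ be the coordinates of the map $1-Sf:G_1\to Z$, and let $a_t\in k^*Y_0$ be those of $\partial S$. By (\ref{partial}), $f^*a_t=v(\theta_t+\theta_t^*)$ with $\theta^*_t$ in the closed ideal generated by all the $v\theta_{t'}$. On $K$ the left side of (\ref{partial}) vanishes, so there $v\theta_t=0$ and $\theta_t^*=0$. By Step 2, the $z_s$ restrict to generators of $N'$.

The image of $a_t$ in $H^*(Y_1,K)$ is the coboundary of a unique class $u\in H^*K$. Comparing the exact sequence of the pair with that of $v$ gives $\delta_1u=\pm\theta_t$, with a universal sign. Modulo $v$, the class $a_t$ lies in the ideal of the $\nu$'s and takes the value $1$ on $\gamma_t$. So it is $\nu_t$ plus decomposable multiples of the $\nu$'s, and these multiples do not contribute to $u$. Hence $u=\pm u_t$ with a sign independent of $t$. After changing the signs of all the $z_s$ if necessary, we have (i).

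\emph{Step 4: the group law.} The map $\partial$ is injective on curves in $Z$. For the $v$-adic valuations $b_s$ of the coordinates of a curve in the kernel satisfy $b_{s+2n}=p^nb_s+1-p^{s+n}$, and a finite value would lead to a negative one. Applying $\partial$ to both sides, one then checks that
\[
F\zeta_s=V^{n-1}[v]\zeta_{s+n}+V^{n-s-1}[-v]\zeta_{n-s},
\]
where the last term is present only for $s<n$. So $p$ acts on the coordinates of $Z$ by $\phi$. The map $1-Sf$ is a homomorphism on $\ker f$, and (ii) follows.

The same structure equations define a lift of $Z$ to $\Z_{(p)}[v]$. A curve satisfies $\log\gamma(x)=\gamma'(0)x+p^{-1}\log(F\gamma)(x^p)$. So the logarithm of the lift has components $\sum_mp^{-m}x_{t,m}^{p^m}$, which are the ghost sums of the covectors $x_{t,*}$. The covector $\Delta x_{t,*}-x'_{t,*}-x''_{t,*}$ thus has ghost sum zero, and so it vanishes modulo $p$. Indeed, the ghost sum modulo $p$ depends only on the components modulo $p$. If some were nonzero, then among those contributing in lowest order in the $z$'s, the one with the largest $m$ could not cancel. This proves (iii).
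\end{proof}

We can now prove (R1), (R2) and Theorem \ref{ss} for $j=\infty$. For $s\le n$ we have $\delta u_{n-s}=\xi_s$. Once $h_l$ is defined, with $c=c(l)$,
\begin{equation}\label{domega}
\delta\omega_l=\theta_{n+l}+\xi_l^{p^{n-c}}=v^{g_l}\xi_{l^+}.
\end{equation}
For $c=0$ this is immediate. For $l=nm-c$ with $c>0$, it uses
\[
(p^n-p^{n-c})\lambda_m+(p^{n-c}-1)\lambda_{m+1}=p^{n+l}-1.
\]
Also $\delta\omega_0=v^{g_0}\xi_{2n}$. So $\omega_l$ has a lift $h_{l^+}$ with $\delta h_{l^+}=\xi_{l^+}$.

In $E_1$, replace the generator $u_{n+s}$ by the cycle $\omega_s$ for $0\le s\le n$. The other $u_t$ are sent by $d_1$ to a regular sequence, and this gives $E_2$. Every generator of a later page is a $z_s$ or the reduction of an $h_s$, so its differential is known. The factor $E(h_s)\ot T_{p^n}(z_s)$ with $dh_s=z_s^{p^c}$ has homology $E(\omega_s)\ot T_{p^c}(z_s)$. The new generators are primitive by Lemma \ref{ops}. This gives all the pages, and Lemma \ref{towers} gives the module.

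\section{The spectral sequence for $K(\Z/p^j,2)$}\label{diffs}

Until Section \ref{last}, $j$ is finite and $X=X_j$. We use the principal fibration $\cp\to X\to K$, for which $H^*X=P(\iota)\ot H^*K$. We pull back the $z_s$, the $u_t$, and the $h_s$ with $s\le nj$. Here we prove Theorem \ref{ss} up to nonzero scalars in $d_{\rho_i}$ and $d_{\sigma_i}$. Relations (R3) and (R4) will show that the scalars are $1$.

The class $y_i=\iota^{p^i}$ supports a differential of length at most $\lambda p^i$. Otherwise it lifts to $A_{\lambda p^i+1}$. The lift restricts on $\cp$ to a series $x^{p^i}+\cdots$ which must vanish when we substitute $[p^j](x)=v^\lambda x^{p^{nj}}$. But the leading coefficient is then $v^{\lambda p^i}\ne0$.

Differentials send primitives to primitives. On a page of the stated form, the primitives are spanned by the odd generators, the $y_m$, and the nonzero $z_s^{p^c}$. Their degrees modulo $2(p-1)$ are $3$, $2$ and $4$. So an odd generator can hit only the classes $z_s^{p^c}$, and $c<n$ on $E_t$ for $t\ge2$.

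\emph{The differential on $y_0$.} While $y_0$ survives, $E_t(X)=P(y_0)\ot E_t(K)$. In $K$ we have $|\omega_l|=2p^{n+l}+1-2q(r_l-1)$. So $y_0$ can hit only a class $\omega_{n(m-1)}$, and the length is then the number $\rho_0$ belonging to $X_m$. For $m>j$ this exceeds $\lambda$, by Lemma \ref{num}. For $m<j$, the reduction $X_j\to X_m$ preserves $\iota$. It covers a multiple of $p$ on $K$, so it kills $\omega_{n(m-1)}$. By induction on $j$, this excludes $m<j$. Hence $m=j$, and $E_{\rho_0+1}$ is as stated.

\emph{The inductive step.} Suppose $E_{\rho_i+1}$ is as stated. Put $l=n(j-1)+i$ and $s=nj+i+1$. The odd generators are $h=y_i^{p-1}\omega_l$ and $\omega_{l+1},\dots,\omega_{l+n}$.

Suppose a generator $\omega_{l'}$ with $l'>l$ hits $z_{s'}^{p^c}$ on $E_t$. Then $t>r_{l'}$, so
\[
p^{s'+c}+p^c=W_{l'}+1+qt>p^{n+l'}+p^{n-1}.
\]
Hence $s'+c>n+l'$ and $qt\ge p^{n+l'+1}-W_{l'}>q\sigma_{i+1}$. So the $\omega_{l'}$ are cycles throughout the range $t\le\lambda p^{i+1}$ that concerns us. A differential on $y_{i+1}$ of length $t>\rho_i$ lands in degree greater than $|h|$, hence in degree at least $|\omega_{l+1}|$. So $t\ge\rho_{i+1}$.

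The primitives of $L$ have degree less than $4p^{nj-1}<|h|$. So the first possible differential on $h$ is $d_{\sigma_i}h=z_s$. Suppose it does not occur. Since $h$ has the lowest odd degree on the page, no class of degree at most $|z_s|$ is hit later. Then $L$ injects into $E_\infty$, because its primitives do, and $z_s$ is a further primitive of $E_\infty$. But $\dim L=p^{j\binom n2}$, and this is already the rank of $K(n)_*X$ by \cite[Theorem 11.1]{RW2}. So the differential occurs. It creates $\omega_s=hz_s^{p^n-1}$.

Finally, $y_{i+1}$ supports a differential of length at most $\lambda p^{i+1}$, landing in degree at most $2p^{n+l+1}+1$. By Lemma \ref{num}(c), the target is $\omega_{l+1}$ and the length is $\rho_{i+1}$. The new odd generators are primitive by Lemma \ref{ops}. This completes the induction.

\section{Preliminaries before the proof}\label{prelim}

In this section and the next, $z_s$ is the class pulled back from $K$. For $s=nj+i+1$ we shall construct $h_s$ with
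\begin{equation}\label{mu}
\delta h_s=z_s+\mu_s,\qquad \mu_s\in v^{\pi_{i+1}}A[\sigma_i],\qquad \mu_s=0\ \text{ if }n=1,
\end{equation}
and absorb $\mu_s$ only at the end. For $n\ge2$ we have $p^n\pi_{i+1}\ge\sigma_i$ by Lemma \ref{num}(d). So $\mu_s^{p^n}=0$, and $\Omega_{\sigma_i}(\mu_s)=0$ for $Q=p^n$.

\begin{lemma}\label{coprod}
\textup{(i)} For $s=nj+i+1$, the class $v^{\lambda p^i}z_s\in k^*X$ is primitive.

\textup{(ii)} We have $\bD\omega_l\in\im\beta_{r_l}$. This holds in $K$ if $l\le nj$. It holds in $X$ for $l>nj$, provided (\ref{mu}) holds for $nj<s\le l$.
\end{lemma}

\begin{proof}
We first draw two consequences from Proposition \ref{cartier}(iii). Fractional powers of $v$ are harmless here, because a monomial of even integer degree has an integer exponent of $v$.

For the classes $\xi_l$ of $K$, direct substitution gives $\phi\xi_l=v^{p^{c(l)}}\xi_{l-n}^{p^n}$ for $l>n$, and $\phi\xi_l=0$ for $l\le n$. Write $\xi_l$ as a difference of two monomials, the second being zero if $c(l)=0$. Each is the last component of an additive covector, and the $m$th components of these covectors differ by $(\phi^m\xi_l)^{1/p^m}$. Hence, for $n\ge2$,
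\begin{equation}\label{cop1}
\bD\xi_l\in v\,\big(\xi_a'^{\,p},\ \xi_a''^{\,p}:\ a<l,\ a\equiv l\bmod n\big).
\end{equation}
Next, for $s>n$,
\begin{equation}\label{cop2}
\bD z_s\in vJ'J'',\qquad J=\begin{cases}(z_1,\dots,z_{s-1})&n=1,\\(z_{s-n}^{p^{n-1}},\ v^{p^{s-n}}z_s)&n\ge2.\end{cases}
\end{equation}
To see this, note that $x_{s,m+1}=v^{1/p^{m+1}}x_{s-n,m}^{p^{n-1}}$, which settles $n=1$. Also $\phi(v\theta_t)$ is $v(v\theta_{t-n})^{p^n}$ for $t\ge n$ and zero for $t<n$. It follows that $x_{s-n,m}^p\equiv v^{p^{s-n-m+1}}x_{s,m-1}$ modulo the relations $v\theta_t$. So for $n\ge2$, every $x_{s,m}$ with $m\ge1$ is a multiple of $x_{s,1}$ or of $v^{p^{s-n}}z_s$ times a positive power of $v$.

(i) Multiplication by $p^j$ is null on $X$, so Proposition \ref{cartier}(ii) gives $v^{\lambda p^t}z_{nj+t}=0$ for $t\ge1$. Also $v^\lambda\xi_a=0$ for $a\le nj$. Together these give $v^\lambda z_{nj-c}^{p^c}=0$ for $0\le c<n$. Since $\lambda p^{i+1}-p^{s-n}\le\lambda p^i$, we conclude that $v^{\lambda p^i}J=0$.

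(ii) The classes $u_t$ are primitive. So we must show that $\Omega_{r_l}(\bD\xi_l)=0$ for $l\ge1$, where $Q=p^{n-c(l)}$.

Let $n\ge2$ and $l\le nj$. For $a$ as in (\ref{cop1}),
\[
\Omega_{r_a}(\xi_a^p)=(\omega_a-\tau^{r_a-1}u_{n+a})\,\xi_a^{(p-1)Q}.
\]
The first term is a boundary, because $\beta\omega_a=0$ by (\ref{domega}) and $\xi_a=\beta h_a$. The second is killed by $v$. So (\ref{cop1}) gives the result.

Let $n\ge2$ and $l>nj$. Then $J\subset A[r_l]$ by the proof of (i), and $\Omega(vgx'w'')=(vgw'')^{p^n}\Omega(x')$ for $x,w\in J$. The relation $vz_{l-n}^{p^n}=v^{p^l}z_{l+n}$ shows that $(vw)^{p^n}$ is divisible by $v^{p^l}$. As $p^l\ge r_l$, the term vanishes.

Let $n=1$. The class $z_1$ is primitive. For $l>1$, consider a term $vgz_a'z_b''$ of (\ref{cop2}), with $a\le b$ say. Then $\Omega_{r_l}(z_a)$ is killed by $v^{r_a}$, with $r_a\le p^a$, while $vz_b^p=v^{p^{b+1}}z_{b+2}$. So again the term contributes zero.
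\end{proof}

\begin{lemma}\label{expand}
Every even $\eta\in A_r(K)$ or $A_r(K\times K)$, with $r$ finite, is a sum of an integral class and classes of square zero. Every even $\eta\in A_{\rho_i}(X\times X)$ is a sum of such classes and of terms $v^aM$. Here $M$ is a scalar multiple of a monomial in the $z_s',z_s''$ and in $y_m',y_m''$ with $m\ge i$, for any chosen lifts $y_m\in A_{\rho_m}$ of $\iota^{p^m}$. If $\eta$ reduces to zero in $A_\pi$, then $a\ge\pi$ in all these terms.
\end{lemma}

\begin{proof}
In Lemma \ref{towers}, take the sources to be monomials in lifts of the generators of the pages. A source with an odd factor has square zero, as does its image under $\tau^a$. A source without one occurs only for $X$. It has height $\rho_m$ for some $m$, and involves only the $z$'s and the $y_{m'}$ with $m'\ge m$. If $m<i$ it appears as $\tau^{\rho_i-\rho_m}e$, which has square zero because $\rho_i\ge2\rho_m$. The last statement follows by reading off coefficients in $A_\pi$.
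\end{proof}

The next lemma fixes the scalars in (R3) and (R4).

\begin{lemma}\label{scalars}
For one choice of the sign of $\iota_3$, the following holds for all $i$. Let $y\in A_{\rho_i}(X)$ lift $\iota^{p^i}$, and let $\alpha\in\Fp$. Put $l=n(j-1)+i$, $s=nj+i+1$, $\rho=\rho_i$ and $\sigma=\sigma_i$.
\begin{enumerate}
\item[(i)] If $\eps_i(y)\delta y=\alpha\omega_l$ in $A_{r_l}$, then $\alpha=1$.
\item[(ii)] If $\delta_\rho(\eps_i(y)^py^{p-1}\delta y)\equiv\alpha v^{\sigma-\rho}z_s$ modulo $v^{\sigma-\rho+1}A_\infty$, then $\alpha=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $X$ is the bar construction for $\cp$ acting on itself through $p^j$. Let $Y$ be its second filtration. The normalized cobar complex of $Y$ is
\[
\mathcal C:\quad R[[x]]\to tR[[x,t]]\to t_1t_2R[[x,t_1,t_2]],
\]
\[
df=f(x+_F[p^j]t)-f(x),\qquad dg=g(x+_F[p^j]t_1,t_2)-g(x,t_1+_Ft_2)+g(x,t_1).
\]
By parity, $A_r^{\rm odd}(Y)=H^1(\mathcal C/v^r)$, and $A_r^{\rm even}(Y)$ is an extension of $H^0(\mathcal C/v^r)$ by $H^2(\mathcal C/v^r)$. Even classes act on $H^1$ and $H^2$ through $H^0$. We choose the signs of these identifications so that $\delta_r$ is $v^{-r}d$. Omitting $x$ gives the corresponding complex for $K$. We choose $\iota_3$ to restrict to $t$, so that $u_m$ restricts to $t^{p^m}$. The $z$'s and all even torsion classes restrict into $H^2$. The class $y$ restricts on $\cp$ to a series $\bar y=x^{p^i}+\cdots$.

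(i) The coefficient of $x^0t^{p^{n+l}}$ in any $df$ is divisible by $v^{\lambda p^i}$. So it defines a functional on $H^1(\mathcal C/v^{r_l})$. Its value on $\eps_i(\bar y)v^{-\rho}d\bar y$ is $v^{\lambda p^i-\rho}=v^{r_l-1}$. It has the same value on $\tau^{r_l-1}u_{n+l}$, and the other term of $\omega_l$ restricts to zero. So $\alpha=1$.

(ii) Let $b_{(m)}\in k_*\cp$ be dual to $x^{p^m}$, and put $b=b_{(s-1)}$. The $p$-series gives $b^p=v^{p^{s-n}}b_{(s-n)}$ and $[p^j]_*b=v^{\lambda p^i}b_{(i)}$. Define $\Lambda(G)=\langle G(0,t_1,t_2),b^{p-1}\ot b\rangle$. Then
\[
\Lambda(dg)=v^{(p-1)\lambda p^i}\langle g,b_{(i)}^{p-1}\ot b\rangle-v^{p^{s-n}}\langle g(0,t),b_{(s-n)}\rangle.
\]
For $K$ only the second term is present, so $\Lambda$ is defined on $H^2$ modulo $v^{p^{s-n}}$. Applying it to $\delta u_{s-n}=\theta_{s-n}$ gives $\Lambda(z_s)=-1$.

For $X$, Lemma \ref{num}(d) shows that $\Lambda$ is defined on $H^2$ modulo $v^{\sigma-\rho+1}$. Take $g=\eps_i(\bar y)^p\bar y^{p-1}v^{-\rho}d\bar y$. It is divisible by $x^{(p-1)p^i}$, so the second term of $\Lambda(dg)$ vanishes and
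\[
\Lambda(v^{-\rho}dg)=(p-1)!\,v^{\lambda p^{i+1}-2\rho}=-v^{\sigma-\rho}.
\]
So $\alpha=1$.
\end{proof}

\section{The multiplicative extensions}\label{ext}

We construct $y_i$ and $h_{nj+i+1}$ by induction on $i$. Throughout, $l=n(j-1)+i$ and $b=r_l$. Along with the relations we maintain a formula
\begin{equation}\label{hom}
\Delta y_i=y_i'+_iy_i''+_i\chi^{p^i}+_i\eta_i\quad\text{in }A_{\rho_i}(X\times X).
\end{equation}
Here $\chi$ is a fixed integral class, $\eta_0$ is a sum of classes of square zero, and $\eta_i$ reduces to zero in $A_{\pi_i}$ for $i\ge1$. Taking $p$th powers shows that if (\ref{hom}) holds for $y_i$, then it holds for every lift $y_{i+1}$ of $y_i^p$.

\subsection*{Step 1: the class $y_0$}
Put $\rho=\rho_0$ and let $y\in A_\rho(X)$ lift $\iota$. Under the action $\cp\times X\to X$, it pulls back to a polynomial $f(x)$ over $A_\rho(X)$. This is $x+\iota$ modulo the nilpotent ideal $\ker(A_\rho\to A_1)$, so it has a unique root $-y_0$. Associativity of the action and uniqueness of the root show that $y_0$ pulls back to $x+_Fy_0$. We call such a lift \emph{equivariant}.

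By Leray-Hirsch, $A_\rho(X)=A_\rho(K)[y_0]$. If $g(y_0)$ is invariant under the action, then $g(x+_Fy_0)=g(y_0)$, and substituting $x=-y_0$ shows that $g$ is constant. So the invariants are $A_\rho(K)$, and likewise for $X\times X$. Therefore
\[
w=\eps_0(y_0)\beta y_0\in A_\rho(K),\qquad \eta=\Delta y_0-_Fy_0'-_Fy_0''\in A_\rho(K\times K).
\]
Lemma \ref{expand} now gives (\ref{hom}) for every equivariant $y_0$. It also gives $C(\eta)\in\im\beta$. We have $\bD w=\eps_0(\eta)\beta\eta$. This is $\beta\eta$ for $n\ge2$, and $\beta\eta+v\eps_0(\eta)^pC(\eta)$ for $n=1$. So $\bD w\in\im\beta$.

By Lemma \ref{num}, $K$ has no heights in $(\rho,2\rho]$. Use the window for $K$ with $t=\rho$ and width $b\le\rho$. Both $w$ and $\omega_l$ lift to $A_{2\rho}(K)$, the first because $\beta w=0$. Both are primitive in $\mathcal H$, the second by Lemma \ref{coprod}. A leading term has degree between $2W_l+1$ and $2p^{n+l}+1$, and the only odd primitive there is $\omega_l$, at the bottom. So $w=\alpha\omega_l$ in $\mathcal H$ for some $\alpha\in\Fp$. That is, $w-\alpha\omega_l=\beta e$ in $A_b$ for some $e\in A_\rho(K)$.

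Write $e$ as an integral class plus classes $e_1,e_2,\dots$ of square zero. Replace $y_0$ by $y_0-_Fe_1-_Fe_2-_F\cdots$. This is again an equivariant lift of $\iota$. Since $\eps_0(e_a)=1$, we now have $w=\alpha\omega_l$ in $A_b$. Lemma \ref{scalars}(i) gives (R3) for $i=0$.

\subsection*{Step 2: relation (R3) for $i\ge1$}
Let $y_i$ be any lift of $y_{i-1}^p$ to $A_{\rho_i}$; Step 4 for $i-1$ provides one. Put $w=\eps_i(y_i)\beta y_i$ and $t=\rho_{i-1}$. Then $b\le\pi_i\le t$, and $X$ has no heights in $(t,2t)$.

By (\ref{hom}), $\bD w=\delta\eta_i$ in $A_b$, and $\delta\eta_i\in A[\rho_i-\pi_i]$. Expand $\delta\eta_i$ in targets. Those of height at least $\rho_i$ have coefficients divisible by $v^{\pi_i}$, so they vanish in $A_b$. Those of height $\sigma_{i-1}$ have degree at least $|z_{n+l}|>|w|+2q(b-1)$, so they vanish in $A_b$ as well. The others lie in $A[t]$. So $w$ is primitive in the window $\mathcal H$ for $t$ and $b$.

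The class $\omega_l$ lifts to $A_{t+b}$. Indeed, $\delta\omega_l$ is divisible by $v^{\lambda p^{i-1}}$. This follows from (\ref{domega}) if $l\le nj$, and otherwise $\delta\omega_l=v^{p^{n+l}-1}z_{l+2n}$. By Lemma \ref{coprod}, $\omega_l$ is primitive in $\mathcal H$. By Lemma \ref{num}(c), it is the only odd primitive of $E_{t+1}$ with degree between $2W_l+1$ and $2p^{n+l}+1$. So $w-\alpha\omega_l=\delta_te$ in $A_b$ for some $\alpha\in\Fp$ and $e\in A_t$.

Replace $y_i$ by $y_i-\tau^{\rho_i-t}(e\,\eps_i(y_i)^{-1})$. Since $\rho_i-t\ge t$, this is still a lift of $y_{i-1}^p$. By (\ref{leib}), we now have $w=\alpha\omega_l$ in $A_b$. Lemma \ref{scalars}(i) gives (R3).

\subsection*{Step 3: relation (R4)}
Put $\rho=\rho_i$, $\sigma=\sigma_i$, $N=\pi_{i+1}$, $s=nj+i+1$ and $h=\eps_i(y_i)^pC(y_i)\in A_\rho$. By (\ref{hom}) and Lemma \ref{ops}, $\bD h\equiv\eps_i(\eta_i)^pC(\eta_i)$ modulo $\im\beta$. The operation $C$ kills integral classes and classes of square zero, and $C(v^aM)=v^{pa}C(M)$. So Lemma \ref{expand} gives $\bD h\in v^NA_\rho+\im\beta$. Hence $v^{\rho-N}\delta_\rho h$ is primitive.

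Since $\beta h=0$, the class $h$ lifts to $A_\sigma$. So $\delta_\rho h=v^{\sigma-\rho}w$, where $w$ represents $\alpha z_s$ in $E_\sigma$ for some $\alpha\ne0$. No height lies between $\rho$ and $\sigma$, so $w-\alpha z_s\in vA_\infty+A[\rho]$. Put
\[
D=v^{\sigma-N}(w-\alpha z_s).
\]
As $\sigma-N\ge\lambda p^i\ge\rho$, this is divisible by $v^{\sigma-N+1}$. It is primitive by Lemma \ref{coprod}(i).

Suppose $D$ is nonzero, and divisible by exactly $v^a$. Then $a>\rho$, and $E_{a+1}$ contains a nonzero $z_{s'}^{p^c}$ of degree $|D|+2qa>|z_s|$. This forces $s'=nj+i'+1$ with $i'\ge i$, $(i',c)\ne(i,0)$ and $a<\sigma_{i'}$. The degree gives
\[
qa\ge p^{s'+c}-H_i-qN.
\]
If $i'>i$, then $H_{i'}\ge H_i+q\rho\ge H_i+qN$. If $i'=i$, then $c\ge1$ and $p^{s+c}-p^s\ge qN$. In both cases $qa\ge p^{s'}-H_{i'}=q\sigma_{i'}$, a contradiction. So $D=0$.

Thus $w-\alpha z_s\in A[\sigma-N]$. If $N=\rho$, as is the case for $n=1$, put $\mu_s=0$. Otherwise let $\mu_s$ be the part of $w-\alpha z_s$ on the targets of height at least $\sigma$, which lies in $v^NA[\sigma]$. The remaining part is killed by $v^{\sigma-\rho}$. In both cases
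\[
\delta_\rho h=v^{\sigma-\rho}(\alpha z_s+\mu_s).
\]
Lemma \ref{scalars}(ii) gives $\alpha=1$. So $h$ has a lift $h_s\in A_\sigma$ satisfying (\ref{mu}), and (R4) holds.

\subsection*{Step 4: relation (R5)}
We must lift $y_i^p$ from $A_\rho$ to $A_{\rho_{i+1}}$. Suppose that it lifts to $A_m$ and no further, with $m<\rho_{i+1}$. Since $\beta(y_i^p)=0$, we have $m\ge2\rho$. The class $\delta_\rho(y_i^p)$ is divisible by exactly $v^{m-\rho}$.

The class $\bD y_i$ vanishes in $A_1$. By Lemma \ref{expand}, $\bD(y_i^p)=(\bD y_i)^p$ is a sum of terms $v^{pa}M^p$ with $a\ge1$. Each $M^p$ lifts to $A_m$, so each term lifts to $A_{m+1}$. Hence $\bD\delta_\rho(y_i^p)$ is divisible by $v^{m-\rho+1}$.

It follows that $E_{m-\rho+1}$ has a nonzero primitive of degree $2(p^{i+1}+qm)+1$. This lies strictly between $2H_i+1$ and $2W_{l+1}+1$. No page after $E_\rho$ has an odd primitive in that range. So $y_i^p$ has a lift $y_{i+1}$, and the induction continues.

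\subsection*{Step 5: absorbing the errors}
Replace $z_s$ by $z_s+\mu_s$ for all $s=nj+i+1$, so that $\delta h_s=z_s$. The class $z_s$ enters the other relations of (R1) only through $z_s^{p^n}$, through $v^{p^{s-n}-1}z_s$, and, if $i+1<n$, through $v^{(p^{i+1}-1)\lambda}z_s$. We have $\mu_s^{p^n}=0$, and both exponents of $v$ are at least $\sigma_i-\pi_{i+1}$ by Lemma \ref{num}(d). So these terms do not change. All of (R1)--(R5) now hold.

\section{From the relations to the ring}\label{last}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $1\le j\le\infty$, and let $B$ be the Bockstein algebra with the stated generators and relations. Let $S_t\subset B_t$ be the $R$-subalgebra generated by the $\delta y_i$ and by the generators that lie in some $B_r$ with $r\ge t$. By (R1), it is closed under $\beta_t$.

By (\ref{rules}) and (\ref{leib}), $B_r$ is spanned by the $\tau^{r-t}S_t$ with $t\le r$ and the $\delta_tS_t$ with $t<r$. Likewise $B_\infty$ is spanned by $S_\infty$ and all the $\delta_tS_t$. Indeed, these spans contain the generators and are closed under all the operations. For finite $r$, the terms with $t<r$ span an ideal $I_r$ containing $v$.

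We claim that $B_r/I_r\to E_r(X_j)$ is an isomorphism. Relations (R2)--(R5) express each generator of $S_r$, modulo $I_r$, in terms of those that map to the generators of $E_r$ in Theorem \ref{ss}. Relation (R1) gives $z_s^{p^{c(s)}}\in I_r$ if $r_s<r$, and $z_s^{p^n}\in I_r$ if $r\ge2$. These are all the relations of $E_r$, so the claim follows.

Now choose the classes $e$ and $f$ of Lemma \ref{towers} to be monomials in the generators and the $\delta y_i$, and regard them as elements of $B$. The classes $f$, together with the $e$ and $\delta e$ of height at least $r$, give a basis of $E_r=B_r/I_r$. By induction on $r$ and (\ref{rules}), the elements listed in Lemma \ref{towers} span $B_r$, and they are killed by the stated powers of $v$. So $B_r\to A_r(X_j)$ is an isomorphism.

Modulo $v$ and the $\delta_tS_t$, the algebra $S_\infty$ is spanned by the monomials of $L$. So the $f$ and the $\delta e$ span $B_\infty/v^N$ for every $N$. By Lemma \ref{towers}, the completion of $B_\infty$ is $k^*X_j$.

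Finally, let $\mathcal Z$ be the completed Koszul complex. The rings $H^*(\mathcal Z/v^r)$ form a Bockstein algebra in which $\delta u_t=\theta_t$. The construction of the $h_s$ and of the pages in Section \ref{KZ3}, and the argument just given, apply to it without change. So it has the same presentation as the Bockstein algebra of $K(\Z,3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
At $p$, the space $K(A,2)$ is a finite product of spaces $X_j$ and $\cp$. Each $\cp$ contributes one generator in $A_\infty$ and no relation. The pages for the product are the tensor products of the pages for the factors. So the preceding proof applies to the union of the presentations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $j=\lambda=1$ and $\eps_i(y_i)=1$. For $t\ge1$, the class $z_{n+t}$ is killed by $v^{\sigma_{t-1}}$, and $\sigma_{t-1}<p^t$. So the relations $v\theta_t=0$ give (i).

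By (\ref{rules}) and (R4),
\[
\delta(y_i^{p-1})\cdot\delta(y_i)=\delta_{\rho_i}h_{n+i+1}=v^{\sigma_i-\rho_i}z_{n+i+1}.
\]
This is nonzero, because $z_{n+i+1}$ is a target of height $\sigma_i$. The two factors are targets too, so they have filtration zero. This proves (ii).

For $i=0$ both factors are killed by $v$, and their product is a nonzero multiple of $v$. This cannot happen in the Adams $E_\infty$-term, which is the associated graded ring of the $v$-adic filtration. There, two elements killed by $v$ have the form $a=a_0+va_1$ and $b=b_0+vb_1$, where $a_0$ and $b_0$ have filtration zero and are killed by $v$. So $ab=a_0b_0$ has filtration zero, and it is a multiple of $v$ only if it vanishes. This proves (iii).
\end{proof}

\end{document}
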